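\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem*{remark*}{Remark}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Char}{Char}

\title[Chen--Jiang decomposition on semi-abelian varieties]{Generic vanishing and the Chen--Jiang decomposition on semi-abelian varieties}
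\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper extends the positivity theory of direct images of canonical bundles from abelian varieties to semi-abelian varieties, which are the targets of the Albanese maps of open varieties.

Let $f$ be a morphism from a smooth projective variety $X$ to an abelian variety. Then $f_*\omega_X$ satisfies generic vanishing \cite{GrL87}, \cite{Ha04}. It is a direct sum of torsion twists of pullbacks of M-regular sheaves from quotients, by Chen--Jiang \cite{CJ18} and Pareschi--Popa--Schnell \cite{PPS17}. Since M-regular sheaves are continuously globally generated \cite{PP03}, it becomes globally generated after an isogeny. Lombardi--Popa--Schnell \cite{LPS20} proved the same for pluricanonical bundles, and Jiang \cite{Ji22} and Meng \cite{Me21} treated klt pairs.

On a semi-abelian variety, the topological half of this theory is known \cite{GaL96}, \cite{Kr14}, \cite{BW20}, \cite{LMW21}, and so is the polyhedral structure of the Hodge numbers of unitary local systems \cite{Bu09}. To our knowledge, no decomposition or generation theorem for the canonical direct images has been available. The coherent theory is applied after pushing forward to the abelian quotient, as in \cite{BT26}, and this gives no information when the target is a torus. We prove both theorems for all semi-abelian varieties.

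We work over $\C$. Throughout, $G$ is a semi-abelian variety, given as an extension
$$1\to T\to G\xrightarrow{\ \pi\ } A\to 0$$
of an abelian variety $A$ by a torus $T$ of dimension $r$. For a morphism $f:X\to G$, we write $f_N:X_N\to G$ for its base change by the multiplication map $[N]:G\to G$. A \emph{logarithmic $m$-canonical form} on a smooth variety $X$ is a section of $m(K_Y+D)$, where $Y$ is a smooth compactification with simple normal crossing boundary $D$. These forms make up a finite-dimensional space that does not depend on $Y$.

\begin{theorem}\label{T:log}
Let $f:X\to G$ be a projective morphism with $X$ smooth. For every sufficiently divisible $N$, the sheaf $f_{N*}\omega_{X_N}$ is generated at every point of $G$ by logarithmic canonical forms on $X_N$.
\end{theorem}

If $G$ is a torus, every coherent sheaf is globally generated, and the content of the theorem is the bound on the poles at infinity. For this reason we keep track of metrics. Let
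$$K(G)=\Hom(\pi_1(G),U(1))$$
be the compact real torus of flat hermitian line bundles on $G$. Let $\Log:G\to\R^r$ be the quotient by the maximal compact subgroup.

\begin{definition}\label{D:1}
Let $Z\subset G$ be an irreducible closed subvariety, and let $\V$ be a polarized complex variation of Hodge structure on a smooth Zariski open subset $Z^\circ\subset Z$. We call $\V$ \emph{integral} if it is a direct summand of the complexification of a polarizable $\Z$-variation. We then write $\IC(\V)$ for its intersection complex on $G$, and $S(\V)$ for the lowest nonzero piece of the Hodge filtration of the corresponding right $\mathcal D_G$-module.

An irreducible $\V$ is \emph{degenerate} if the twist of $\IC(\V)$ by some rank one local system on $G$ is a shifted pullback from $G/H$, where $H\neq 0$ is a connected algebraic subgroup. Otherwise it is \emph{nondegenerate}.
\end{definition}

For $L\in K(G)$, a section $s$ of $S(\V)\otimes L$ restricts on $Z^\circ$ to a form of top degree with values in a hermitian bundle, so $|s|^2$ is a measure. We call $s$ \emph{square integrable} if $\int|s|^2<\infty$. We say that sections $s_j$ of $\cF\otimes L_j$ \emph{generate} $\cF$ if the map $\bigoplus L_j^{-1}\to\cF$ is surjective.

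Theorem \ref{T:log} follows from the next two theorems. The first is the Chen--Jiang decomposition.

\begin{theorem}\label{T:CJ}
Let $f:X\to G$ be a projective morphism with $X$ smooth. For each $j\geq0$ there is a finite decomposition
$$R^jf_*\omega_X\simeq\bigoplus_k\tau_k\otimes p_k^*S(\W_k).$$
Here $\tau_k\in K(G)$ has finite order, $p_k:G\to G_k$ is the quotient by a connected algebraic subgroup, and $\W_k$ is a nondegenerate irreducible integral variation on a subvariety of $G_k$. The inclusion of each summand preserves the Hodge metrics.
\end{theorem}

The second is the main point of the paper. It says that the building blocks are positive.

\begin{theorem}\label{T:cgg}
Let $\V$ be a nondegenerate irreducible integral variation, and let $\Xi\subset K(G)$ be any dense subset. Then $S(\V)$ is generated by finitely many square integrable sections of the sheaves $S(\V)\otimes L$, with $L\in\Xi$.
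\end{theorem}

For $T=1$ this is the continuous global generation of \cite{PP03}, \cite{PPS17}, and any nonempty open set $\Xi$ will do. That stronger statement fails on tori, as the remark in Section 5 shows. The role of M-regularity is played by a generic vanishing theorem, Theorem \ref{T:GV}.

We also treat pluricanonical forms, under a restriction on $G$.

\begin{theorem}\label{T:pluri}
Assume that $G$ is isogenous to $T\times A$. Let $f:X\to G$ be a projective morphism with $X$ smooth, and let $m\geq1$. For every sufficiently divisible $N$, the sheaf $f_{N*}\omega_{X_N}^{\otimes m}$ is generated by logarithmic $m$-canonical forms on $X_N$.
\end{theorem}

We do not know whether the restriction on $G$ is needed when $m\geq2$. Theorems \ref{T:log}--\ref{T:cgg} have no such restriction.

To prove Theorem \ref{T:cgg}, we extend $S(\V)$ across the boundary by logarithmic lattices indexed by a real vector space, and we show that these lattices form a cellular resolution. The resolution takes the place of Fourier--Mukai inversion in the toric directions. Cellular resolutions come from \cite{BS98} and were applied to multiplier ideals in \cite{JM08}. The idea of using a real torus as the Fourier dual of an algebraic torus comes from the coherent-constructible correspondence; see \cite{FLTZ11}, \cite{HHL24}.

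Section 2 sets up the lattices, and Section 3 constructs the resolution. Generic vanishing is proved in Section 4, and Theorem \ref{T:cgg} in Section 5. Section 6 contains the proofs of Theorems \ref{T:CJ} and \ref{T:log}, and Section 7 that of Theorem \ref{T:pluri}.

\section{Preliminaries}

Here we parametrize $K(G)$, recall what we need about the sheaves $S(\V)$, and define the logarithmic lattices.

Let $V=V(G)$ be the space of continuous homomorphisms $G\to\R$. Its elements are pluriharmonic, and $\Log$ is the evaluation map $G\to V^*$, which is proper. A character $\lambda$ of $T$ extends to a nowhere vanishing section $t^\lambda$ of $\pi^*P_\lambda$, for some $P_\lambda\in\hat A=\mathrm{Pic}^0(A)$. With a suitably normalized flat metric on $P_\lambda$, we have $\log|t^\lambda|\in V$. These elements form a lattice in $V$, which gives $V$ a rational structure.

For $(u,\alpha)\in V\times\hat A$, let $L_{u,\alpha}$ be the line bundle $\pi^*\alpha$ with the flat metric $e^{2u}|\cdot|_\alpha^2$. Its connection has regular singularities, because $\partial u$ is an invariant form. We obtain a homomorphism
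\begin{equation}\label{E:cover}
V\times\hat A\to K(G),\qquad (u,\alpha)\mapsto L_{u,\alpha},
\end{equation}
which is functorial in $G$. If $L_{u,\alpha}$ is trivial, then restriction to $T$ shows that $u$ lies in the lattice. Moreover $u$ determines $\alpha$, since $\pi_1(G)\to\pi_1(A)$ is surjective. So the kernel is discrete. Both sides are connected of real dimension $r+2\dim A$, hence (\ref{E:cover}) is a covering map.

We use Saito's theory \cite{Sa90} for complex direct summands of real Hodge modules, as in \cite{PPS17}; see also \cite{SS}. The following facts are from \cite{Ko86} and \cite{Sa91}. In them, $E$ denotes the last nonzero step of the Hodge filtration of $\V$.

\begin{enumerate}
\item[(H1)] Suppose that $\V$ is defined on the complement $j:Y^\circ\to Y$ of a simple normal crossing divisor $\sum\Delta_i$ in a smooth variety. Let $\mathcal V^{>b}$ be Deligne's extension whose residue along $\Delta_i$ has eigenvalues in $(b_i,b_i+1]$. Then the lowest Hodge piece of the intersection complex on $Y$ is $\omega_Y\otimes(j_*E\cap\mathcal V^{>-1})$.
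\item[(H2)] If $g$ is a projective morphism from $Y$ that is birational onto its image, then $Rg_*$ of this sheaf is the lowest Hodge piece of the intersection complex on the image. In particular, the higher direct images vanish.
\item[(H3)] Let $f:X\to G$ be projective, with $X$ smooth and connected, and let $e=\dim X-\dim f(X)$. Over a small Zariski open subset of $f(X)$, write $R^{e+j}f_*\C$ as a direct sum of irreducible complex variations $\V_k$. Then $R^jf_*\omega_X$ is the direct sum of the $S(\V_k)$ for which $F^e\V_k\neq0$.
\end{enumerate}

Until the end of Section 5, we fix an irreducible integral variation $\V$ on $Z^\circ\subset Z\subset G$. Let $k:G\to\overline G$ be a smooth projective compactification whose boundary is a divisor. Choose a projective resolution $\bar g:Y\to\overline G$ of the closure of $Z$ such that $\V$ is defined on the complement of a simple normal crossing divisor $\Delta=\sum\Delta_i$ containing $D=\bar g^{-1}(\overline G\setminus G)$. The restriction $g:Y\setminus D\to G$ is proper. Since $Y$ is smooth, $\pi\circ g$ extends to a morphism $\rho:Y\to A$.

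Each $t^\lambda$ gives a rational section of $\rho^*P_\lambda$ whose divisor is supported on $D$. Hence there are rational linear forms $v_i$ on $V$, with $v_i=0$ for $\Delta_i\not\subset D$, such that locally on $Y$
\begin{equation}\label{E:v}
u\circ g=\sum_iv_i(u)\log|z_i|+O(1),
\end{equation}
where $z_i$ is an equation of $\Delta_i$.

\begin{definition}
For $u\in V$, put
$$\cS_u=\omega_Y\otimes\big(j_*E\cap\mathcal V^{>-1-v(u)}\big),\qquad \cS_\infty=\cS_0(*D).$$
\end{definition}

The $\cS_u$ are coherent subsheaves of $\cS_\infty$. They have a simple local description. On a Kummer cover of a polydisc, the monodromy becomes unipotent. There $E$ extends to a subbundle of the canonical extension, by the nilpotent orbit theorem \cite{Sc73}, and this subbundle has a local frame of eigenvectors for the Galois group. Descending, we get a frame $e_1,\dots,e_n$ of $\omega_Y\otimes E$ off $\Delta$, and rational numbers $\beta_{il}$, such that $\cS_u$ is locally generated by the sections
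\begin{equation}\label{E:mono}
z^be_l\quad\text{with}\quad b_i+\beta_{il}+v_i(u)>-1\ \text{ for all }i.
\end{equation}
Here $b$ is an integer vector indexed by the local components of $\Delta$. The Hodge norm of $e_l$ is at most $\prod|z_i|^{\beta_{il}}$ times a product of powers of logarithms \cite{CKS86}. By (\ref{E:v}) and (\ref{E:mono}), every element of $H^0(Y,\cS_u\otimes\rho^*\alpha)$ therefore gives a square integrable section of $S(\V)\otimes L_{u,\alpha}$.

Finally, $\pi$ and the inclusion of $Y\setminus D$ are affine morphisms, so (H2) gives
\begin{equation}\label{E:push}
R\rho_*\cS_\infty\simeq\pi_*S(\V).
\end{equation}

\section{Cellular resolution}

We now resolve $\cS_\infty$ by the lattices $\cS_u$. The properness of $g$ enters through the following lemma.

\begin{lemma}\label{L:positive}
For every $y\in Y$ there is $u\in V$ such that $v_i(u)>0$ for all components $\Delta_i$ of $D$ through $y$.
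\end{lemma}

\begin{proof}
Otherwise, by Gordan's lemma, there is a relation $\sum a_iv_i=0$ among these forms, where the $a_i$ are nonnegative integers, not all zero. Consider an arc near $y$ on which $z_i=w^{a_i}$ whenever $a_i>0$, and on which all other coordinates are small nonzero constants. It lies in $Y\setminus D$ for $w\neq0$, and it tends to $D$ as $w\to0$. By (\ref{E:v}), the map $\Log\circ g$ is bounded on it. This contradicts the properness of $\Log\circ g$.
\end{proof}

Cut $V$ by the hyperplanes $v_i(u)+\beta_{il}\in\Z$, for $v_i\neq0$, and by the integer translates of the coordinate hyperplanes of a lattice basis. Only finitely many $\beta_{il}$ occur modulo $\Z$. We thus obtain a locally finite decomposition of $V$ into relatively open rational polytopes, which we call \emph{cells}.

By (\ref{E:mono}), the sheaf $\cS_u$ depends only on the cell $\sigma$ containing $u$, and we denote it by $\cS_\sigma$. The inequalities in (\ref{E:mono}) are strict, so $\cS_\tau\subset\cS_\sigma$ when $\tau$ is a face of $\sigma$. Orient all cells, giving the open ones a fixed orientation of $V$. Put
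$$C_c=\bigoplus_{\codim\sigma=c}\cS_\sigma.$$
The inclusions, multiplied by the incidence signs, define maps $C_c\to C_{c-1}$. The sum of the inclusions defines a map $C_0\to\cS_\infty$.

\begin{prop}\label{P:cell}
The sequence of quasi-coherent sheaves
$$0\to C_r\to\dots\to C_1\to C_0\to\cS_\infty\to0$$
on $Y$ is exact.
\end{prop}

\begin{proof}
It suffices to check this over the analytic local ring of a point $y$. There the sequence is a direct sum over the frame elements $e_l$. By (\ref{E:mono}), each summand arises by flat base change from a multigraded complex of monomial modules over the polynomial ring in the $z_i$.

Fix $l$ and a multidegree $b$, and consider
$$Q=\{u\in V: b_i+\beta_{il}+v_i(u)>-1\text{ for all }i\}.$$
This is an open convex set and a union of cells. The degree $b$ part of $C_\bullet$ is the complex of finitely supported cellular cochains of $Q$, which computes $H^*_c(Q,\C)$. If $Q$ is empty, this complex is zero. Otherwise its only cohomology is $H^r_c(Q,\C)$, and summation over the open cells identifies that group with $\C$.

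It remains to see that $Q\neq\emptyset$ exactly when $z^be_l\in\cS_\infty$. The latter condition means that the inequalities hold for all $\Delta_i\not\subset D$, and these inequalities do not involve $u$. The remaining inequalities hold at a large multiple of the vector given by Lemma \ref{L:positive}.
\end{proof}

\section{Generic vanishing}

Put $M=\IC(\V)$. We first bound the cohomology of the lattices by the compactly supported cohomology of $M$.

\begin{lemma}\label{L:compare}
For $u\in V$ rational and $\alpha\in\hat A$, we have
$$\dim H^i(Y,\cS_u\otimes\rho^*\alpha)\leq\dim H^i_c(G,M\otimes L_{u,\alpha}).$$
\end{lemma}

\begin{proof}
The variation $\V\otimes L_{u,\alpha}$ is a summand of a polarizable real variation with quasi-unipotent local monodromy. Let $\mathcal M$ be its Hodge module on $G$. By (\ref{E:v}), the connection of $L_{u,\alpha}$ on $\rho^*\alpha$ has residue $v_i(u)$ along $\Delta_i$. Hence, by (H1) and (H2), the lowest Hodge piece of $k_{!*}\mathcal M$ is $R\bar g_*(\cS_u\otimes\rho^*\alpha)$.

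The surjection $k_!\mathcal M\to k_{!*}\mathcal M$ is an isomorphism on lowest Hodge pieces. This is a local statement, and after a graph embedding we may assume that the boundary is a smooth divisor. Let $V_\bullet$ be the Kashiwara--Malgrange filtration along it. By the logarithmic comparison theorem for the dual localization \cite[Theorem 2]{We20}, the filtered $\mathcal D$-module $k_!\mathcal M$ is induced from the filtered logarithmic $\mathcal D$-module $V_{<0}$. So its lowest Hodge piece lies in $V_{<0}$, where the surjection is a filtered isomorphism.

The lowest Hodge piece is also the lowest graded piece of the de Rham complex. By strictness of the direct image to a point \cite{Sa90}, the space $H^i(Y,\cS_u\otimes\rho^*\alpha)$ is therefore a graded piece of the Hodge filtration on
$$H^i(\overline G,k_!\mathcal M)=H^i_c(G,M\otimes L_{u,\alpha}).\qedhere$$
\end{proof}

Write $\Char(G)=\Hom(\pi_1(G),\C^*)$. We use two facts about a perverse sheaf $P$ on a semi-abelian variety $G$. They are usually stated for ordinary cohomology, and Verdier duality gives the following forms.

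\begin{enumerate}
\item[(P1)] The set of $L\in\Char(G)$ with $H^i_c(G,P\otimes L)\neq0$ is a finite union of translates of subgroups $\Char(G/H)$, with $H$ a connected algebraic subgroup \cite{BW20}, \cite{LMW21}.
\item[(P2)] For general $L\in\Char(G)$, we have $H^i_c(G,P\otimes L)=0$ for all $i\neq0$ \cite{GaL96}, \cite{Kr14}, \cite{LMW21}.
\end{enumerate}

\begin{theorem}\label{T:GV}
Let $i\geq1$. The set
$$\{L_{u,\alpha}:H^i(Y,\cS_u\otimes\rho^*\alpha)\neq0\}\subset K(G)$$
is contained in a finite union of translates of subgroups $K(G/H)$ with $\dim H\geq i$. If $\V$ is nondegenerate, the same holds with $\dim H>i$.
\end{theorem}

\begin{proof}
Let $\Sigma^i\subset\Char(G)$ be the set in (P1) for $P=M$. It is closed, and rational points are dense in every cell. So Lemma \ref{L:compare} shows that the set in the theorem lies in $\Sigma^i\cap K(G)$.

Let $L_0\cdot\Char(G/H)$ be a component of $\Sigma^i$. Its intersection with $K(G)$ is empty or a translate of $K(G/H)$. Put $h=\dim H$, let $p:G\to G/H$ be the quotient, and set
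$$P'={}^p\mathcal H^ip_!(M\otimes L_0).$$
Apply (P2) to the perverse cohomology sheaves of $p_!(M\otimes L_0)$. For general $L'\in\Char(G/H)$, we get
$$H^0_c(G/H,P'\otimes L')\simeq H^i_c(G,M\otimes L_0\otimes p^*L')\neq0.$$
Thus $P'\neq0$, and therefore $i\leq h$ by \cite[4.2.4]{BBD82}.

Suppose that $i=h$. The truncation map $p_!(M\otimes L_0)\to P'[-h]$ is adjoint to a nonzero map $M\otimes L_0\to p^*P'[h]$, which is injective because $M$ is simple. The map $p$ is smooth with connected fibers, so the essential image of $p^*[h]$ is closed under subobjects \cite[4.2.6]{BBD82}. Hence $M\otimes L_0$ is a shifted pullback from $G/H$. As $h\geq1$, the variation $\V$ is degenerate.
\end{proof}

In the next statement, toric directions are counted by real codimension and abelian directions by complex codimension.

\begin{coro}\label{C:codim}
Assume that $\V$ is nondegenerate. Let $\sigma$ be a cell of real codimension $c$, and let $i\geq1$. If $W$ is an irreducible component of
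$$\{\alpha\in\hat A:H^i(Y,\cS_\sigma\otimes\rho^*\alpha)\neq0\},$$
of complex codimension $e$, then $c+e>i$.
\end{coro}

\begin{proof}
Let $A'$ be the abelian quotient of $G/H$. The preimage under (\ref{E:cover}) of a translate of $K(G/H)$ is a countable union of translates of the image of $V(G/H)\times\hat A'$. By Theorem \ref{T:GV} and Baire's theorem, one such translate, with $\dim H>i$, contains a nonempty open subset of $\sigma\times W$. Then $\dim_\R\sigma\leq\dim_\R V(G/H)$ and $\dim W\leq\dim A'$. Adding these inequalities gives $\dim G-c-e\leq\dim G-\dim H$.
\end{proof}

\section{Continuous generation}

Let $\Phi:D^b_{\mathrm{coh}}(A)\to D^b_{\mathrm{coh}}(\hat A)$ be the Fourier--Mukai equivalence \cite{Mu81}. It sends the skyscraper sheaf $\C_a$ at $a\in A$ to a line bundle $\mathcal P_a$. Put $\mathcal E_\sigma=R\rho_*\cS_\sigma$.

\begin{lemma}\label{L:hom}
Assume that $\V$ is nondegenerate. Let $a\in A$, and let $\sigma$ be a cell of codimension $c$.
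\begin{enumerate}
\item If $c\geq1$, then $\Hom(\mathcal E_\sigma[c],\C_a)=0$.
\item If $c=0$, then any nonzero morphism $\mathcal E_\sigma\to\C_a$ induces a nonzero map
$$H^0(Y,\cS_\sigma\otimes\rho^*\alpha)\to\C_a\otimes\alpha$$
for all $\alpha$ in a nonempty Zariski open subset of $\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H^i$ be the cohomology sheaves of $\Phi\mathcal E_\sigma$. They vanish for $i<0$. By base change, $\mathcal H^i$ is supported on the locus in Corollary \ref{C:codim}. So for $i\geq1$ its support has codimension greater than $i-c$. On a smooth variety, $\Ext^q$ from a coherent sheaf to a line bundle vanishes when $q$ is less than the codimension of the support. Therefore
\begin{equation}\label{E:ext}
\Hom(\mathcal H^i[c-i],\mathcal P_a)=\Ext^{i-c}(\mathcal H^i,\mathcal P_a)=0\qquad(i\geq1).
\end{equation}

If $c\geq1$, the same group vanishes for $i=0$, since it is a negative $\Ext$ group between sheaves. The complex $\Phi\mathcal E_\sigma[c]$ is an iterated extension of the $\mathcal H^i[c-i]$, so (1) follows.

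If $c=0$, then (\ref{E:ext}) shows that a nonzero morphism $\Phi\mathcal E_\sigma\to\mathcal P_a$ has nonzero restriction to $\mathcal H^0$. As $\mathcal P_a$ is torsion free, this restriction is nonzero at the generic point. Generic base change gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cgg}]
Let $x\in G$, and let $\varphi:S(\V)\to\C_x$ be a nonzero $\cO_G$-linear map. It is enough to find $L\in\Xi$ and a square integrable section of $S(\V)\otimes L$ on which $\varphi$ does not vanish. Indeed, such sections then span every fiber of $S(\V)$. They generate by Nakayama's lemma, and finitely many suffice because $G$ is noetherian.

Put $a=\pi(x)$. Since $\pi$ is affine, the map $\pi_*\varphi:\pi_*S(\V)\to\C_a$ is nonzero. Apply $R\rho_*$, which commutes with direct sums, to Proposition \ref{P:cell}. By (\ref{E:push}), we get a distinguished triangle
$$\bigoplus_{\codim\sigma=0}\mathcal E_\sigma\to\pi_*S(\V)\to\mathcal N\xrightarrow{+1},$$
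in which $\mathcal N$ is an iterated extension of the objects $\bigoplus_{\codim\sigma=c}\mathcal E_\sigma[c]$ for $1\leq c\leq r$.

Lemma \ref{L:hom}(1) gives $\Hom(\mathcal N,\C_a)=0$. So there is an open cell $\sigma$ for which the composite $\mathcal E_\sigma\to\C_a$ is nonzero. By Lemma \ref{L:hom}(2), there is a nonempty open set $U\subset\hat A$ such that $\varphi$ is nonzero on $H^0(Y,\cS_u\otimes\rho^*\alpha)$ for all $(u,\alpha)\in\sigma\times U$. All these sections are square integrable. The image of $\sigma\times U$ under (\ref{E:cover}) is open, so it meets $\Xi$.
\end{proof}

\begin{remark*}
The dense set $\Xi$ cannot be replaced by an arbitrary open set. Let $r\geq2$, and take the constant variation on
$$Z=\{1+t_1+\dots+t_r=0\}\subset T.$$
Then $Y=\mathbb P^{r-1}$, with $r+1$ boundary hyperplanes. Writing $u=\sum u_i\log|t_i|$ and $u_0=-\sum_{i\geq1}u_i$, we have
$$\cS_u\simeq\cO\Big(-r+\sum_{i=0}^r\lceil u_i\rceil\Big).$$
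Modulo $\Z^r$, this has a nonzero section exactly on the simplex where $u_1,\dots,u_r>0$ and $u_1+\dots+u_r<1$. That simplex occupies only the fraction $1/r!$ of $K(T)$.
\end{remark*}

The constant variation already gives the following.

\begin{coro}
Let $Z\subset G$ be a smooth irreducible closed subvariety with finite stabilizer.
\begin{enumerate}
\item For sufficiently divisible $N$, the canonical system of any smooth compactification of $[N]^{-1}Z$ has no base point on $[N]^{-1}Z$.
\item If $G=T$, then every regular form of top degree on $Z$ is a finite sum of regular forms $\eta_j$, each satisfying $\int_Ze^{2u_j}|\eta_j|^2<\infty$ for some $u_j\in V$.
\end{enumerate}
\end{coro}

\begin{proof}
The support of a degenerate variation is invariant under a subgroup of positive dimension. So Theorem \ref{T:cgg} applies to $\omega_Z$. For (1), take $\Xi$ to be the set of torsion points, and choose $N$ to kill the finitely many that are used. The resulting square integrable forms on $[N]^{-1}Z$ extend holomorphically to any smooth compactification. For (2), the generating sections generate $H^0(Z,\omega_Z)$ over the Laurent polynomial ring, and multiplying one of them by a monomial only shifts $u_j$.
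\end{proof}

\section{Decomposition theorem}

We reduce an arbitrary variation to a nondegenerate one, following the approach of \cite{PPS17} in the compact case.

\begin{lemma}\label{L:descent}
Let $\V$ be an irreducible integral variation on a subvariety of $G$. There are a quotient $p:G\to G'$ with connected kernel, an element $\tau\in K(G)$ of finite order, and a nondegenerate irreducible integral variation $\W$ on a subvariety of $G'$, such that $\V\simeq\tau\otimes p^*\W$ generically.
\end{lemma}

\begin{proof}
By induction on $\dim G$, it suffices to descend a degenerate $\V$ to some smaller quotient, after a twist of finite order. Suppose that
$$\IC(\V)\simeq L\otimes p^*P[\dim H],\qquad p:G\to G/H.$$
Then $Z=p^{-1}p(Z)$. The local system $\V$ extends to $U=p^{-1}(U')$, for a smooth Zariski open subset $U'\subset p(Z)$. Along the fibers of $p$, the group $\pi_1(H)$ acts on it by scalars, through the character $\chi$ of $L|_H$.

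Realize $\V$ as a summand of a polarizable $\Z$-variation. The isotypic components of the latter are complex subvariations \cite[1.13]{De87}. The Galois conjugates of the component containing $\V$ add up to a subvariation $\V_\Z$ defined over $\Z$. Its local system extends to $U$, and hence so does the variation \cite[4.11]{Sc73}.

The values of $\chi$ are eigenvalues of integral matrices. Each of their conjugates acts as a scalar on an isotypic component and preserves its flat nondegenerate hermitian form, so it has absolute value one. By Kronecker's theorem, $\chi$ has finite order. The group $\pi_1(G/H)$ is free abelian, so $\pi_1(H)$ is a direct summand of $\pi_1(G)$. Thus $\chi$ extends to an element $\tau\in K(G)$ of finite order.

Replace $\V$ by $\V\otimes\tau^{-1}$, which is again integral, and form $\V_\Z$ anew. It now has trivial monodromy along the fibers of $p$. By the theorem of the fixed part \cite[7.22]{Sc73}, it is constant along them. Hence it descends to $U'$, together with its polarization and its summand $\V$.
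\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CJ}]
Apply (H3) to each component of $X$, and then apply Lemma \ref{L:descent} to each variation that occurs. Since $p$ is smooth, we have
$$S(\tau\otimes p^*\W)\simeq\tau\otimes p^*S(\W)\otimes\omega_{G/G'}.$$
An invariant form trivializes $\omega_{G/G'}$, and we give this form norm one. The polarization of $\W$ was obtained by descent, so the Hodge metrics agree.
\end{proof}

Fix a Euclidean norm on $V^*$. Call a section $s$ \emph{tempered} if
$$\int|s|^2e^{-\delta\|\Log\|}<\infty\quad\text{for every }\delta>0.$$
For a section of $f_*\omega_X\otimes L$, the Hodge norm is the integral over the fibers of $f$. So in that case the integral above is the integral of the corresponding form over $X$.

\begin{prop}\label{P:tempered}
Let $f:X\to G$ be projective with $X$ smooth. Then $R^jf_*\omega_X$ is generated by finitely many tempered sections of its twists by elements of finite order in $K(G)$.
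\end{prop}

\begin{proof}
Consider a summand $\tau\otimes p^*S(\W)$ in Theorem \ref{T:CJ}. By Theorem \ref{T:cgg}, the sheaf $S(\W)$ is generated by finitely many square integrable sections $w$ of twists of finite order. Their pullbacks generate the summand.

The map $\Log$ sends the fibers of $p$ onto parallel affine subspaces of $V^*$, and it pushes Haar measure forward to a fixed multiple of Lebesgue measure. So the integral of $e^{-\delta\|\Log\|}$ over a fiber is at most a constant $C_\delta$ that does not depend on the fiber. By Fubini's theorem,
$$\int|p^*w|^2e^{-\delta\|\Log\|}\leq C_\delta\int|w|^2<\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:log}]
Take $j=0$ in Proposition \ref{P:tempered}, and let $N$ be divisible by the orders of the twists that occur. Then $f_{N*}\omega_{X_N}=[N]^*f_*\omega_X$ is generated by tempered forms $s$ on $X_N$.

Near a general point of a boundary component $\{z=0\}$ of a smooth compactification of $X_N$, we have $\|\Log\circ f_N\|\leq -C\log|z|$, as in (\ref{E:v}). Hence $|s|^2|z|^{C\delta}$ is integrable for every $\delta>0$. This forces $s$ to have at most a simple pole.
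\end{proof}

\begin{coro}
Let $X$ be smooth and finite over $G$. For sufficiently divisible $N$, the logarithmic canonical forms on $X_N$ have no common zero on $X_N$.
\end{coro}

\begin{proof}
As $f_N$ is finite, the map $f_N^*f_{N*}\omega_{X_N}\to\omega_{X_N}$ is surjective.
\end{proof}

\section{Pluricanonical forms}

We combine Proposition \ref{P:tempered} with Viehweg's cyclic covering trick \cite{Vi83}. As in \cite{PS14}, the trick is used repeatedly to improve a bound. Here the bound is on the order of the poles at infinity.

\begin{proof}[Proof of Theorem \ref{T:pluri}]
The conclusion is preserved by further isogenies, and $[N]$ factors through any given isogeny when $N$ is sufficiently divisible. So we may assume that $G=T\times A$. The elements of finite order in $K(G)$ are then the $L_{u,\alpha}$ with $u$ rational and $\alpha$ torsion. We may also assume that $X$ is connected and that $\cF=f_*\omega_X^{\otimes m}$ is nonzero.

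From now on, $Y$ is a smooth projective compactification of $X$, with simple normal crossing boundary $D=\sum D_i$, such that $f$ extends to a morphism $Y\to(\mathbb P^1)^r\times A$. Let $\rho:Y\to A$ be the projection, and define the linear forms $v_i$ as in (\ref{E:v}). For $\varepsilon\geq0$, consider the following statement.

\smallskip
\noindent$(*_\varepsilon)$ The sheaf $\cF$ is generated by finitely many sections $s_j\in H^0(X,\omega_X^{\otimes m}\otimes\rho^*\alpha_j)$, with $\alpha_j$ torsion, for which there are rational $u_j\in V$ satisfying
$$\ord_{D_i}(s_j)+m+v_i(u_j)\geq-\varepsilon\quad\text{for all }i.$$

\emph{Step 1: $(*_\varepsilon)$ holds for some $\varepsilon$.} Let $B$ be the pullback to $Y$ of the toric boundary of $(\mathbb P^1)^r$. It is base point free, and its support is $D$ because $f$ is proper. The sheaves
$$\mathcal G_l=\rho_*\cO_Y\big(m(K_Y+lB)\big)$$
exhaust $\pi_*\cF$. So $\pi^*\mathcal G_l\to\cF$ is surjective for large $l$.

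By Bertini's theorem, $lB$ is $\Q$-linearly equivalent to a divisor $\Gamma$ with $(Y,\Gamma)$ klt. For a projective klt pair, the direct image on an abelian variety of a Cartier divisor $\Q$-linearly equivalent to $m(K_Y+\Gamma)$ becomes globally generated after an isogeny \cite[Theorem 1.1]{Me21}. Decomposing the generating sections into eigenvectors for the kernel of the isogeny, we find that sections of torsion twists generate $\mathcal G_l$. This gives $(*_\varepsilon)$ with all $u_j=0$ and $\varepsilon$ large.

\emph{Step 2: $(*_\varepsilon)$ implies $(*_{\varepsilon(m-1)/m})$.} Choose $q\geq1$ such that every $\alpha_j^q$ is trivial and every $qu_j$ equals $\log|t^{\lambda_j}|$ for a character $\lambda_j$. Let $\theta\in H^0(X,\omega_X^{\otimes qm})$ be a general linear combination of the sections $t^{\lambda_j}s_j^q$. Then
\begin{equation}\label{E:theta}
\ord_{D_i}(\theta)\geq-q(m+\varepsilon).
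\end{equation}
Take a projective resolution $X'\to X$ on which the $s_j$ generate $\omega_{X'}^{\otimes m}(-R)$, where $R$ is effective with simple normal crossing support. The divisor of $\theta$ on $X'$ is $qR+P$, where $P$ is smooth and $R+P$ has simple normal crossing support.

Let $W$ be a projective resolution of the cyclic cover of $X'$ defined by $w^{qm}=\theta$ in the total space of $\omega_{X'}$, and let $h:W\to G$ be the induced morphism. Sections of $h_*\omega_W$ are the locally square integrable forms. So the group of $qm$-th roots of unity acts on $h_*\omega_W$, preserving its metric. One eigensheaf consists of the forms $s/w^{m-1}$, where $s$ is a rational $m$-canonical form on $X'$ such that
\begin{equation}\label{E:density}
|s|^2\,|\theta|^{-2(m-1)/(qm)}
\end{equation}
is locally integrable on $X'$. Any such $s$ is regular. Conversely, every local section of $\cF$ vanishes along $R$, and $(m-1)/(qm)<1$, so (\ref{E:density}) is locally integrable for it. Thus this eigensheaf is $\cF$.

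Apply Proposition \ref{P:tempered} to $h$, and project the resulting sections to this eigensheaf. We obtain generators $s$ of $\cF$, twisted by bundles $L_{u,\alpha}$ of finite order, such that (\ref{E:density}) multiplied by $e^{2u-\delta\|\Log\|}$ is integrable on $X$ for every $\delta>0$. Examine this at a general point of $D_i$, and let $\delta\to0$. Together with (\ref{E:theta}), we get
$$\ord_{D_i}(s)+v_i(u)\geq-1+\frac{m-1}{qm}\ord_{D_i}(\theta)\geq-m-\frac{m-1}{m}\,\varepsilon.$$

\emph{Step 3: $(*_0)$ holds.} By Steps 1 and 2, $(*_\varepsilon)$ holds for every $\varepsilon>0$. The rational cone
$$\Big\{(a_i): a_i\geq0,\ \sum a_iv_i=0\Big\}$$
is generated by finitely many integer vectors. Choose $\varepsilon>0$ such that $\varepsilon\sum a_i<1$ for each of them.

Let $s_j$ be one of the generators in $(*_\varepsilon)$, and put $n_i=\ord_{D_i}(s_j)+m\in\Z$. For each generator of the cone, we have
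$$\sum a_in_i\geq-\varepsilon\sum a_i>-1,$$
and hence $\sum a_in_i\geq0$. By Farkas' lemma, the system $n_i+v_i(u)\geq0$ has a rational solution. Replacing $u_j$ by such a solution gives $(*_0)$.

\emph{Step 4: conclusion.} Take generators as in $(*_0)$, and let $N$ be such that every $\alpha_j^N$ is trivial and every $Nu_j$ equals $\log|t^{\lambda_j}|$ for a character $\lambda_j$. On $X_N$, the function $t^{\lambda_j}$ has an invertible $N$-th root, and $\alpha_j$ becomes trivial. So the forms $t^{\lambda_j/N}s_j$ generate $[N]^*\cF=f_{N*}\omega_{X_N}^{\otimes m}$. The $N$-th power of each of them is the pullback of a section of $Nm(K_Y+D)$, and is therefore logarithmic. Hence each form is itself logarithmic.
\end{proof}

\begin{remark*}
The hypothesis on $G$ is needed in Step 1. For a general extension, the toric boundary of the natural $(\mathbb P^1)^r$-bundle over $A$ need not be semiample, so we cannot replace $lB$ by a klt boundary.
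\end{remark*}

\end{document}
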